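\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CA}{\mathcal A}
\newcommand{\CM}{\mathcal M}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}
\newcommand{\be}{\mathbf e}

\title{Complexity and directional entropy in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the directional entropy, along every hyperplane, of a $\Z^d$ configuration that has at most $|D|$ patterns in one finite window $D$ of arbitrary shape. It is given by a variational formula involving finitely many periodic factors. For $d\ge3$, every function allowed by the formula occurs up to a constant multiple. We deduce that the entropy conclusion of a theorem of Broderick, Cyr and Kra holds in all dimensions, and we answer their question by showing that the periodicity conclusion fails for $d\ge3$, even for minimal systems. We also give an application to translational tilings.
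\end{abstract}

\maketitle

\section{Introduction}

A bound on the number of patterns seen through one window can constrain a configuration at all scales. The model is the theorem of Morse and Hedlund~\cite{MH}: a bi-infinite word with at most $n$ subwords of length $n$ is periodic. Nivat~\cite{N} conjectured the analogous statement for rectangles in $\Z^2$; see~\cite{CK,KS,KM,CG} for work in this direction. In dimension three the analog is false, as Sander and Tijdeman~\cite{ST} showed using two skew lines. One can still ask how much randomness a configuration of low complexity can contain, and where it is located. We answer this, in every dimension and for every window, for Milnor's directional entropy along hyperplanes.

Throughout, $d\ge2$ and $\CA\subset\Z$ is a finite alphabet. For $x\colon\Z^d\to\Q$ and $\bv\in\Z^d$, put $(T^\bv x)(\bp)=x(\bp+\bv)$. A \emph{subshift} is a nonempty closed set $X\subset\CA^{\Z^d}$ invariant under these translations, and $\CM(X)$ is its set of invariant Borel probability measures. For finite $F\subset\Z^d$, the \emph{complexity} $P_X(F)$ is the number of restrictions $x|_F$ with $x\in X$. The orbit closure of $\eta\colon\Z^d\to\CA$ is denoted $X_\eta$, and its complexity $P_\eta$. A configuration is \emph{periodic} if it is fixed by some $T^\bv$ with $\bv\ne0$.

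Given a unit vector $\bn\in\R^d$, choose a unit cube $Q$ in the hyperplane $\bn^\perp$, centered at the origin, and set
$$S(s,t)=\bigl(sQ+[-t,t]\bn\bigr)\cap\Z^d,\qquad
h_X(\bn)=\sup_{t>0}\limsup_{s\to\infty}\frac{\log P_X(S(s,t))}{s^{d-1}}.$$
This is the $(d-1)$-dimensional directional entropy of $\bn^\perp$ in the sense of Milnor~\cite{M}; compare~\cite[Lemma 2.6]{BCK}. Note that we index a hyperplane by its normal. We extend $h_X$ to $\R^d$ by homogeneity, and write $h_\eta$ when $X=X_\eta$.

Directional entropy can be discontinuous, even for cellular automata~\cite{Sm}. Boyle and Lind~\cite{BL} proved regularity properties in the presence of an expansive subspace, and Franks and Kra~\cite{FK} studied the entropy seminorm of planar polygonal shifts. The link with complexity is due to Broderick, Cyr and Kra~\cite{BCK}. They proved that if $d=2$ and $P_\eta(B)\le|B|$ for infinitely many rectangles $B$, then either $h_\eta\equiv0$ or $\eta$ is periodic along a coordinate axis. They asked whether the analogous dichotomy holds for $d\ge3$.

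We work with the following class of subshifts.

\begin{definition}
Let $\bv_1,\dots,\bv_m\in\Z^d$ be nonzero and pairwise linearly independent, and put $\Delta_i=T^{\bv_i}-1$. A subshift $X$ is \emph{annihilated by} $\bv_1,\dots,\bv_m$ if $\Delta_1\cdots\Delta_mx=0$ for all $x\in X$.
\end{definition}

Kari and Szabados~\cite{KS} proved that if $P_\eta(D)\le|D|$ for some nonempty finite $D\subset\Z^d$, then $\Delta_1\cdots\Delta_m\eta=0$ for some such vectors. The identity passes to $X_\eta$, so $X_\eta$ belongs to this class.

For $X$ as in the definition, put $\pi_i=\prod_{j\ne i}\Delta_j$. The configurations $\pi_ix$ take values in a fixed finite set and have period $\bv_i$. For finite $F\subset\Z^d$, let $|F|_i$ be the number of cosets of $\Z\bv_i$ that meet $F$. Write $\xi_i(F)$ for $(\pi_ix)|_F$, regarded as a random variable on $X$. With $H_\mu$ denoting Shannon entropy, the entropy per coset of the $i$th periodic factor is
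$$a_i(\mu)=\inf_{F\ne\emptyset}\frac{H_\mu(\xi_i(F))}{|F|_i},\qquad\mu\in\CM(X).$$

\begin{theorem}\label{main}
If $X$ is annihilated by $\bv_1,\dots,\bv_m$, then for every $\bn\in\R^d$,
$$h_X(\bn)=\max_{\mu\in\CM(X)}\ \sum_{i=1}^m a_i(\mu)\,|\bn\cdot\bv_i|.$$
In particular, if $P_\eta(D)\le|D|$ for some nonempty finite $D\subset\Z^d$, then there are such vectors $\bv_i$ and a nonempty compact set $\Omega\subset[0,\infty)^m$ with
\begin{equation}\label{shape}
h_\eta(\bn)=\max_{a\in\Omega}\ \sum_{i=1}^m a_i\,|\bn\cdot\bv_i|.
\end{equation}
\end{theorem}

The formula covers irrational and nonexpansive hyperplanes, and the maximum is attained by a measure invariant under all of $\Z^d$. The bound $|D|$ is sharp. Indeed, a binary configuration whose $1$s are far apart has at most $|D|+1$ patterns on $D$, and it can have positive topological entropy, in which case every hyperplane has infinite entropy. For $d\ge3$ there is no restriction on the shape of $h_\eta$ beyond~\eqref{shape}.

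\begin{theorem}\label{converse}
Let $d\ge3$, and let $h$ be any function of the form on the right of~\eqref{shape}. There are $\eta\colon\Z^d\to\{0,1\}$, a cube $B$ and $c>0$ such that $P_\eta(B)\le|B|$ and $h_\eta=ch$.
\end{theorem}

The next two statements answer the question in~\cite{BCK}. By a \emph{box} we mean a set $\prod_k[0,n_k)\cap\Z^d$ with positive integer sides.

\begin{cor}\label{boxes}
If $P_\eta(B)\le|B|$ for infinitely many boxes $B$, then $h_\eta(\bn)=a|\bn\cdot\be|$ for some $a\ge0$ and some standard basis vector $\be$. If $a>0$, then $X_\eta$ has a subshift factor $Y$ with a period parallel to $\be$ and with $h_Y=h_\eta$.
\end{cor}

\begin{theorem}\label{counter}
For each $d\ge3$ there is a minimal $\Z^d$ subshift $X$ such that $h_X\not\equiv0$, no element of $X$ is periodic, and $P_X(B_j)/|B_j|\to0$ for a sequence of boxes all of whose sides tend to infinity.
\end{theorem}

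For subshifts of finite type, positive directional entropy has a geometric consequence.

\begin{theorem}\label{tube}
Let $X$ be a subshift of finite type annihilated by $\bv_1,\dots,\bv_m$. Then either $\log P_X([0,L)^d\cap\Z^d)=o(L^{d-1})$, or there are $i$ and distinct $x,y\in X$ such that $x-y$ has period $\bv_i$ and is supported on finitely many cosets of $\Z\bv_i$.
\end{theorem}

This applies to tilings. Suppose that a finite set $F\ni0$ tiles $\Z^d$ by translations. The functions $\mathbf 1_A$ with $F\oplus A=\Z^d$ form a subshift of finite type. Greenfeld and Tao~\cite{GT} proved that each of them equals $1-\sum_{\mathbf f\in F\setminus\{0\}}\varphi_{\mathbf f}$, where $\varphi_{\mathbf f}$ has period $q\mathbf f$ and the integer $q\ge1$ depends only on $F$. After grouping parallel periods, we see that this subshift is annihilated. Hence either the tilings by $F$ have only $\exp(o(L^{d-1}))$ restrictions to a cube of side $L$, or some tiling can be altered inside a single column of bounded width.

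These results concern entropy. They neither use nor imply Nivat's conjecture, and they do not settle the planar Conjecture~5.1 of~\cite{BCK}.

The proof of Theorem~\ref{main} has three steps. A dimension count shows that the factors $\pi_ix$ determine $x$ up to information of lower order. Next, their entropies add, because the chain rule can be applied in any order and the functions $|\bn\cdot\bv_i|$ are linearly independent. Finally, their periodicity lets us spread a measure on a thin slab into an invariant measure without losing entropy.

\section{Reduction to periodic factors}\label{reduction}

In Sections~\ref{reduction}--\ref{proofmain}, $X$ is annihilated by $\bv_1,\dots,\bv_m$ and $\bn$ is a unit vector. Asymptotic notation refers to $s\to\infty$ with the other parameters fixed.

\begin{notation}
Fix $t_0\ge\max_i\|\bv_i\|$ and put $S(s)=S(s,t_0)$. Write $\xi(F)=(\xi_1(F),\dots,\xi_m(F))$. If $\bn\cdot\bv_i\ne0$, put
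$$Z_i(s)=(sQ+\R\bv_i)\cap\Z^d,\qquad \kappa_i=\frac{2\|\bv_i\|}{|\bn\cdot\bv_i|}.$$
\end{notation}

A point $\bp$ with $|\bp\cdot\bn|\le t$ is within distance $\kappa_it/2$ of the point where $\bp+\R\bv_i$ meets $\bn^\perp$. Therefore, for $s>\kappa_it$,
\begin{equation}\label{sandwich}
Z_i(s-\kappa_it)\cap\{|\bp\cdot\bn|\le t\}\ \subset\ S(s,t)\ \subset\ Z_i(s+\kappa_it).
\end{equation}

\begin{lemma}\label{cosets}
For $t\ge t_0$ and every $i$,
$$|S(s,t)|_i=|\bn\cdot\bv_i|\,s^{d-1}+O(s^{d-2}).$$
Consequently, for $c\ge0$, each value of $\xi_i(S(s))$ is compatible with at most $\exp(O(s^{d-2}))$ values of $\xi_i(S(s+c,t))$.
\end{lemma}

\begin{proof}
Suppose $\bn\cdot\bv_i\ne0$. The image of $\Z^d$ in $\R^d/\R\bv_i$ is a lattice, and the same number of cosets of $\Z\bv_i$ lies over each of its points. Counting lattice points in the image of $sQ$ gives
$$|Z_i(s)|_i=\operatorname{vol}(sQ+[0,1)\bv_i)+O(s^{d-2})=|\bn\cdot\bv_i|\,s^{d-1}+O(s^{d-2}).$$
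Every coset has a point with $|\bp\cdot\bn|\le t$, so the estimate follows from~\eqref{sandwich}.

If $\bn\cdot\bv_i=0$, then a coset meeting $S(s,t)$ has at least $s/(2\|\bv_i\|)$ points in $S(2s,t)$. The latter set has $O(s^{d-1})$ points, so there are $O(s^{d-2})$ such cosets.

In both cases only $O(s^{d-2})$ cosets meet $S(s+c,t)$ and miss $S(s)$. Since $\pi_ix$ is constant on each coset, the last assertion follows.
\end{proof}

\begin{lemma}\label{cube}
There are constants $r,C$ with the following property. If $B$ is a cube of side $L$ and the values of $\pi_1x,\dots,\pi_mx$ are prescribed within distance $r$ of $B$, then there are at most $\exp(CL^{d-2})$ possibilities for $x|_B$ with $x\in X$.
\end{lemma}

\begin{proof}
If $m=1$, then $\pi_1$ is the identity, so assume $m\ge2$. Identify $T^\bp$ with the monomial $z^\bp$ in $\Q[z_1^{\pm1},\dots,z_d^{\pm1}]$. The $\Delta_i$ are pairwise coprime, since the common zero set of two of them in $(\mathbb C^*)^d$ has codimension two. An irreducible factor of $\Delta_j$ divides $\pi_i$ exactly when $i\ne j$, so it does not divide $\pi_1+\dots+\pi_m$. Thus $\pi_1$ and $\pi_1+\dots+\pi_m$ are coprime. Multiplying by monomials, we obtain coprime polynomials $g_1,g_2\in\Q[z_1,\dots,z_d]$. Let $\alpha_k$ and $\beta_k$ be their respective degrees in $z_k$.

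We may assume that $B=[0,L)^d\cap\Z^d$ and, by enlarging $C$, that $L>\max_k(\alpha_k+\beta_k)$. Let $V$ be the space of polynomials of degree less than $L$ in each variable. The multiples of $g_1$ in $V$ and the multiples of $g_2$ in $V$ intersect in the multiples of $g_1g_2$. Their sum $W$ therefore has codimension
$$L^d-\prod_k(L-\alpha_k)-\prod_k(L-\beta_k)+\prod_k(L-\alpha_k-\beta_k)=O(L^{d-2}).$$
Suppose $x$ and $y$ both have the prescribed values. If $r$ is large enough, then $g_1(x-y)$ and $g_2(x-y)$ vanish on $B$. So the linear functional on $V$ defined by $z^\bp\mapsto(x-y)(\bp)$ vanishes on $W$. All possible restrictions $x|_B$ thus lie in an affine space of dimension $\rho=O(L^{d-2})$. Such a space projects injectively onto some $\rho$ coordinates, and so it contains at most $|\CA|^\rho$ elements of $\CA^B$.
\end{proof}

\begin{prop}\label{slab}
For $t\ge t_0$ and $c\ge0$, each value of $\xi(S(s))$ is compatible with at most $\exp(o(s^{d-1}))$ restrictions $x|_{S(s+c,t)}$, uniformly in that value.
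\end{prop}

\begin{proof}
Fix an integer $L\ge t$ and partition $\Z^d$ into cubes of side $L$. By comparing volumes, for large $s$ at most $C_ds^{d-1}/L$ of them meet $S(s+c,t)$, where $C_d$ depends only on $d$. Their $r$-neighborhoods lie in $S(s+c',t')$ for constants $c',t'$. By Lemmas~\ref{cosets} and~\ref{cube}, the logarithm of the number in question is at most $O(s^{d-2})+CC_ds^{d-1}L^{d-2}/L^{d-1}$ once the volume count is made precise: the cubes lie in a slab of volume at most $C_dLs^{d-1}$, so there are in fact at most $C_d(s/L)^{d-1}$ of them. The bound is thus $O(s^{d-2})+CC_ds^{d-1}/L$, and $L$ is arbitrary.
\end{proof}

Let $N(s)$ be the number of values taken by $\xi(S(s))$ on $X$. Each $\pi_i$ has finite range, so $\xi(S(s))$ is a function of $x|_{S(s+c,t)}$ for suitable $c,t$. Together with Proposition~\ref{slab}, this gives
\begin{equation}\label{hN}
h_X(\bn)=\limsup_{s\to\infty}\frac{\log N(s)}{s^{d-1}}.
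\end{equation}

\section{Entropy of invariant measures}

Let $S,F\subset\Z^d$ be finite and nonempty. Choose $\Gamma\subset S-F$ containing one point from each coset of $\Z\bv_i$ that meets $S-F$. Every coset meeting $S$ meets exactly $|F|_i$ of the sets $\bp+F$ with $\bp\in\Gamma$. Shearer's inequality~\cite{CGFS} therefore gives, for any probability measure $\nu$ on $X$ and any finite-valued random variable $Z$,
\begin{equation}\label{shearer}
H_\nu(\xi_i(S)\mid Z)\le\frac1{|F|_i}\sum_{\bp\in\Gamma}H_\nu(\xi_i(\bp+F)\mid Z).
\end{equation}
If $S=S(s)$ and $F$ is fixed, then Lemma~\ref{cosets} gives
\begin{equation}\label{gamma}
|\Gamma|=|\bn\cdot\bv_i|\,s^{d-1}+O(s^{d-2}).
\end{equation}

Fix $\mu\in\CM(X)$. If $\zeta$ is a sliding block code from $X$ to configurations over a finite alphabet, write $\zeta(E)$ for the random variable $(\zeta x)|_E$. Define
$$a_i(\mu\mid\zeta)=\inf_{F,E}\frac{H_\mu(\xi_i(F)\mid\zeta(E))}{|F|_i},$$
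where $F$ and $E$ range over nonempty finite sets.

\begin{lemma}\label{conditional}
For each $\varepsilon>0$ there is $c\ge0$ such that, for all large $s$,
$$H_\mu\bigl(\xi_i(S(s))\mid\zeta(S(s+c,t_0+c))\bigr)\le\bigl(a_i(\mu\mid\zeta)\,|\bn\cdot\bv_i|+\varepsilon\bigr)s^{d-1}.$$
\end{lemma}

\begin{proof}
Choose $F,E$ that nearly attain the infimum, and then $c$ with $S(s)-F+E\subset S(s+c,t_0+c)$. Apply~\eqref{shearer} with $Z=\zeta(S(s+c,t_0+c))$. The term indexed by $\bp$ is at most
$$H_\mu(\xi_i(\bp+F)\mid\zeta(\bp+E))=H_\mu(\xi_i(F)\mid\zeta(E)).$$
Now use~\eqref{gamma}.
\end{proof}

Put $\zeta_i=(\pi_1,\dots,\pi_{i-1})$, with $\zeta_1$ constant.

\begin{prop}\label{additive}
For every $i$ we have $a_i(\mu\mid\zeta_i)=a_i(\mu)$. For every unit vector $\bn$,
$$\lim_{s\to\infty}\frac{H_\mu(\xi(S(s)))}{s^{d-1}}=\sum_{i=1}^m a_i(\mu)\,|\bn\cdot\bv_i|.$$
\end{prop}

\begin{proof}
Set $b_i=a_i(\mu\mid\zeta_i)$; this number does not depend on $\bn$. By the chain rule,
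$$H_\mu(\xi(S(s)))=\sum_iH_\mu\bigl(\xi_i(S(s))\mid\zeta_i(S(s))\bigr).$$
The $i$th term is at least $b_i|S(s)|_i$ by definition. By Lemma~\ref{cosets}, conditioning on $\zeta_i(S(s+c,t_0+c))$ instead lowers this term by only $O(s^{d-2})$. Lemma~\ref{conditional} thus gives a matching upper bound, and
\begin{equation}\label{chain}
\lim_{s\to\infty}\frac{H_\mu(\xi(S(s)))}{s^{d-1}}=\sum_i b_i\,|\bn\cdot\bv_i|.
\end{equation}

The functions $\bn\mapsto|\bn\cdot\bv_i|$ on $\R^d$ are linearly independent. Indeed, at a point of $\bv_i^\perp$ lying on no other $\bv_j^\perp$, the $i$th function is the only one that is not differentiable. Hence the left side of~\eqref{chain}, as a function of $\bn$, determines the coefficients. That side does not depend on the order of the vectors. Repeating the computation with $\bv_i$ listed first shows that the coefficient of $|\bn\cdot\bv_i|$ is $a_i(\mu)$.
\end{proof}

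\section{Proof of Theorem~\ref{main} and its consequences}\label{proofmain}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $H_\mu(\xi(S(s)))\le\log N(s)$, Proposition~\ref{additive} and~\eqref{hN} show that
$h_X(\bn)\ge\sum_ia_i(\mu)|\bn\cdot\bv_i|$ for every $\mu\in\CM(X)$. We construct a measure satisfying the reverse inequality by adapting Misiurewicz's proof of the variational principle~\cite{Mis}.

Let $s\to\infty$ along a sequence that realizes the upper limit in~\eqref{hN}. Choose a probability measure $\nu_s$ on $X$ under which $\xi(S(s))$ is uniformly distributed on its $N(s)$ values. Then
\begin{equation}\label{split}
\log N(s)\le\sum_iH_{\nu_s}(\xi_i(S(s))).
\end{equation}
Let $\mu_s$ be the average of the measures $T^\bp_*\nu_s$ over $\bp\in S(s,\sqrt s)$. These sets form a F{\o}lner sequence in $\Z^d$, so after passing to a subsequence, $\mu_s$ converges to some $\mu\in\CM(X)$.

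By Lemma~\ref{cosets}, the terms of~\eqref{split} with $\bn\cdot\bv_i=0$ are $O(s^{d-2})$. Fix $i$ with $\bn\cdot\bv_i\ne0$ and a nonempty finite set $F$. Let $\Gamma$ be as in~\eqref{shearer} for $S=S(s)$. Let $\lambda_s$ be the average, over $\bp\in\Gamma$, of the law of $\xi_i(F)$ under $T^\bp_*\nu_s$. By~\eqref{shearer} and concavity of entropy,
\begin{equation}\label{concave}
H_{\nu_s}(\xi_i(S(s)))\le\frac{|\Gamma|}{|F|_i}\,H(\lambda_s).
\end{equation}

We claim that $\lambda_s$ converges to the law of $\xi_i(F)$ under $\mu$. The law of $\xi_i(F)$ under $T^\bp_*\nu_s$ depends only on the coset $\bp+\Z\bv_i$. It therefore suffices to compare the distributions on cosets induced by the uniform measures on $\Gamma$ and on $S(s,\sqrt s)$.

By~\eqref{sandwich}, the cosets represented in $\Gamma$ include those in $Z_i(s-O(1))$ and lie in $Z_i(s+O(1))$. Also by~\eqref{sandwich}, $S(s,\sqrt s)$ lies in $Z_i(s+\kappa_i\sqrt s)$. It contains at most $2\sqrt s/|\bn\cdot\bv_i|+1$ points of any coset, and at least $2\sqrt s/|\bn\cdot\bv_i|-1$ points of each coset in $Z_i(s-\kappa_i\sqrt s)$. So both distributions are within $o(1)$, in total variation, of the uniform distribution on the cosets in $Z_i(s)$. This proves the claim.

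By~\eqref{gamma} and~\eqref{concave}, along our subsequence,
$$\limsup\frac{H_{\nu_s}(\xi_i(S(s)))}{s^{d-1}}\le|\bn\cdot\bv_i|\,\frac{H_\mu(\xi_i(F))}{|F|_i}.$$
Take the infimum over $F$ and substitute into~\eqref{split}. This gives $h_X(\bn)\le\sum_ia_i(\mu)|\bn\cdot\bv_i|$.

For~\eqref{shape}, use the theorem of Kari and Szabados, and let $\Omega$ be the closure of the bounded set $\{(a_i(\mu))_i:\mu\in\CM(X_\eta)\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{boxes}]
Pass to a sequence of boxes whose longest side is parallel to a fixed $\be$ and has length $L_j\to\infty$. A segment of $L_j$ sites in direction $\be$ then carries at most $L_j^d$ patterns.

We use the covering argument of~\cite[Proposition 3.2]{BCK}. Let $\bn\perp\be$, fix $t$, and partition $\Z^d$ into such segments. Those meeting $S(s,t)$ lie in $S(s+2L_j,t)$. For large $s$ there are thus at most $C_ts^{d-1}/L_j$ of them, with $C_t$ independent of $j$. Hence
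$$\limsup_{s\to\infty}\frac{\log P_\eta(S(s,t))}{s^{d-1}}\le\frac{C_t\,d\log L_j}{L_j}$$
for every $j$, and so $h_\eta$ vanishes on $\be^\perp$.

By Theorem~\ref{main}, $a_i(\mu)=0$ for all $\mu$ unless $\bv_i$ is a multiple of $\be$. At most one $\bv_i$ is such a multiple, so $h_\eta(\bn)=a|\bn\cdot\be|$. If $a>0$, put $Y=\pi_iX_\eta$ for this $i$. Then $h_Y\le h_\eta$ because $Y$ is a factor. Conversely $\log P_Y(S(s))\ge a_i(\mu)|S(s)|_i$ for every $\mu$, and so $h_Y\ge h_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tube}]
Choose $\bn$ with $\bn\cdot\bv_i\ne0$ for all $i$. Suppose first that $h_X(\bn)=0$. By~\eqref{sandwich}, there is a constant $K$ such that, for every $i$, each coset of $\Z\bv_i$ passing within distance $r$ of $[0,L)^d$ meets $S(KL)$. Lemma~\ref{cube} and~\eqref{hN} give
$$\log P_X([0,L)^d\cap\Z^d)\le\log N(KL)+CL^{d-2}=o(L^{d-1}).$$

Otherwise, by Theorem~\ref{main} and after reordering, $a_m(\mu)>0$ for some $\mu$. We first show that
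\begin{equation}\label{relative}
a_m(\mu\mid\Delta_m)\ge a_m(\mu).
\end{equation}
This is clear if $m=1$, when $\Delta_mx=0$. If $m\ge2$, then $\Delta_mX$ is annihilated by $\bv_1,\dots,\bv_{m-1}$, and the periodic factors of $\Delta_mx$ are $\pi_1x,\dots,\pi_{m-1}x$. Put $S=S(s)$ and $S'=S(s+c,t_0+c)$. Proposition~\ref{slab}, applied to $\Delta_mX$, gives $H_\mu(\Delta_m(S')\mid\zeta_m(S))=o(s^{d-1})$. By Proposition~\ref{additive},
\begin{align*}
H_\mu(\xi_m(S)\mid\Delta_m(S'))&\ge H_\mu(\xi_m(S)\mid\zeta_m(S))-o(s^{d-1})\\
&\ge a_m(\mu)\,|S|_m-o(s^{d-1}).
\end{align*}
Comparing with Lemma~\ref{conditional} proves~\eqref{relative}.

We finish with a relative form of the standard argument that produces asymptotic pairs from positive entropy (see~\cite{Sch}). Let $\rho$ exceed both the range of $\pi_m$ and the diameters of the forbidden patterns defining $X$. Let $U_L$ be the set of lattice points within distance $L$ of $\R\bv_m$. Choose sets $F$ and $W$ of representatives for the cosets of $\Z\bv_m$ in $U_L$ and in $U_{L+2\rho}\setminus U_{L+\rho}$, respectively. Then $|F|$ has order $L^{d-1}$, while $|W|=O(L^{d-2})$. By~\eqref{relative} and martingale convergence, for large $L$,
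$$H_\mu\bigl(\xi_m(F)\mid\Delta_mx,\ x|_W\bigr)\ge a_m(\mu)|F|-|W|\log|\CA|>0,$$
where we condition on the entire configuration $\Delta_mx$.

Hence there are $x,x'\in X$ with $\Delta_mx=\Delta_mx'$ and $x|_W=x'|_W$, such that $\pi_mx$ and $\pi_mx'$ differ on $F$. The difference $x-x'$ has period $\bv_m$, vanishes on $U_{L+2\rho}\setminus U_{L+\rho}$, and is nonzero somewhere in $U_{L+\rho}$. Let $y$ equal $x'$ on $U_{L+\rho}$ and $x$ elsewhere. On each set of diameter at most $\rho$, $y$ agrees with $x$ or with $x'$. So $y\in X$, and the pair $x,y$ is as required.
\end{proof}

\section{Proofs of Theorems~\ref{converse} and~\ref{counter}}

Both constructions build on the observation of Sander and Tijdeman~\cite{ST} that, for $d\ge3$, lines in different directions can stay far apart. In this section a \emph{line} is a coset of $\Z\bv$ with $\bv$ primitive.

\begin{proof}[Proof of Theorem~\ref{converse}]
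By rescaling $\Omega$ and $h$, we may assume that each $\bv_i$ is primitive and that $\Omega\subset[0,1]^m$. Let $B$ be a cube of side $L>\sum_i\|\bv_i\|_1$. Suppose $\eta$ is the indicator function of a union of lines with directions among the $\bv_i$, at mutual distances greater than $L\sqrt d$. A translate of $B$ meets at most one of them, so
\begin{equation}\label{low}
P_\eta(B)\le1+\sum_i|B|_i\le1+L^{d-1}\sum_i\|\bv_i\|_1\le|B|.
\end{equation}

\emph{A periodic family of lines.} Since $d\ge3$, each $\R\bv_i+\R\bv_j$ projects to a proper closed subgroup of $\R^d/\Z^d$. We can therefore choose $\gamma_i\in\Q^d$ such that the images of the sets $\gamma_i+\R\bv_i$ in this torus are pairwise disjoint. For a large common denominator $M$ of the $\gamma_i$, the lines
$$\Lambda_{i,\bp}=M(\gamma_i+\bp)+\Z\bv_i,\qquad 1\le i\le m,\quad \bp\in\Z^d/\Z\bv_i,$$
are at mutual distances greater than $L\sqrt d$. Choose a nonzero homomorphism $\ell_i\colon\Z^d/\Z\bv_i\to\Z$, and label $\Lambda_{i,\bp}$ with the fractional part of $\sqrt2\,\ell_i(\bp)$. For $a\in\Omega$, call $\Lambda_{i,\bp}$ \emph{$a$-admissible} if its label is less than $a_i$.

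Fix $\bn$ and $t\ge\max_i\|\bv_i\|$, and put $S=S(s,t)$. The number of $a$-admissible lines meeting $\bw+S$ is
\begin{equation}\label{weyl}
M^{1-d}\sum_ia_i|\bn\cdot\bv_i|\,s^{d-1}+o(s^{d-1}),
\end{equation}
uniformly in $\bw\in\Z^d$ and $a\in\Omega$. Indeed, directions with $\bn\cdot\bv_i=0$ contribute $O(s^{d-2})$. For the others, \eqref{sandwich} identifies the cosets meeting $\bw+S$, up to $O(s^{d-2})$ exceptions, with the lattice points in a large parallelepiped in $\Z^d/\Z\bv_i$. Our lines form a coset of a subgroup of index $M^{d-1}$ in this lattice, and Weyl's equidistribution theorem applies to their labels.

\emph{The configuration.} A \emph{cluster} is a nonempty finite set of lines that are all $a$-admissible for a single $a\in\Omega$. List the clusters as $C_1,C_2,\dots$, each infinitely often. Choose $\bw_k\in\Z^d$ inductively so that the lines of $\bw_k+C_k$ are at distance greater than
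$$D_k=L\sqrt d+\exp(|C_1|+\dots+|C_k|)$$
from all lines placed earlier. This is possible because the excluded vectors lie within bounded distance of finitely many planes, and $d\ge3$. Let $\eta$ be the indicator function of the union of all the lines placed. It satisfies~\eqref{low}.

Any nonempty set of $a$-admissible lines meeting $S$ equals $C_k$ for arbitrarily large $k$. For large such $k$, the window $\bw_k+S$ meets no other placed cluster. By~\eqref{weyl}, $h_\eta\ge(M^{1-d}\log2)\,h$.

For the reverse inequality, first consider a translate of $S$ that meets at least two placed clusters, the last of which has index $k$. Then $D_k=O(s)$, so the window meets $O(\log s)$ lines. Each is specified by a direction and a point of the window. Such windows thus give only $\exp(O(\log^2s))$ patterns.

Every other pattern comes from a subset of the $a$-admissible lines meeting some $\bw+S$. As $\bw$ and $a$ vary, the set of all these lines, translated by $-\bw$, has at most $M^d(|S|+1)^{2m}$ possibilities. To see this, note that translation by an element of $M\Z^d$ rotates the labels in each direction by a constant. The set is therefore determined by $\bw$ modulo $M$ and by one arc of labels for each $i$. Now~\eqref{weyl} gives $h_\eta\le(M^{1-d}\log2)\,h$.
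\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
We build a Toeplitz configuration $\eta\colon\Z^d\to\{0,1,2\}$ in stages. Intervals denote sets of integers, and points are written $\bp=(p_1,\dots,p_d)$.

\emph{Parameters.} Start with $q_0=n_0=k_0=1$ and $R_0=\emptyset$. At stage $l\ge1$ we are given a $q_{l-1}$-periodic set $R_{l-1}\subset\Z$ of density less than $1/2$. Put
$$m_l=lq_{l-1},\qquad I_l=[0,m_l)\setminus R_{l-1},$$
so that $|I_l|>m_l/2$. Choose $t_l\notin R_{l-1}$ with $t_l>m_l+n_{l-1}$. Let $q_l$ be a multiple of $q_{l-1}$, and define
\begin{align*}
J_l&=(I_l\cup\{t_l\})+q_l\Z,\\
R_l&=R_{l-1}\cup\bigl([-l,l]+q_l\Z\bigr)\cup\bigl(J_l+[-n_{l-1},n_{l-1}]\bigr).
\end{align*}
We take $q_l$ so large that $R_l$ has density less than $1/2$ and
$$q_l>t_l+n_{l-1}+k_{l-1}+m_l2^{m_l^{d-1}}.$$
Finally put
$$n_l=lq_l^d,\qquad k_l=2^{n_l^{d-1}},\qquad B_l=[0,n_l)^{d-1}\times[0,k_l).$$

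\emph{The lines of level $l$.} The \emph{horizontal} lines of level $l$ are the lines parallel to $\be_1$ on which
$$p_2\equiv t_l,\qquad p_3\equiv\dots\equiv p_d\equiv0\pmod{q_l}.$$
Next list all subsets $E_0,E_1,\dots$ of $W_l=[0,m_l)\times I_l\times[0,m_l)^{d-3}\subset\Z^{d-1}$. The \emph{vertical} lines of level $l$ are the lines parallel to $\be_d$ over
$$\bigcup_r(E_r+rm_l\be_1)+q_l\Z^{d-1}.$$
The translates $W_l+rm_l\be_1$ used here are disjoint modulo $q_l$.

On a line of level $l$ we have $p_2\in J_l$, and $J_l$ is disjoint from $R_{l-1}$. Two facts follow from our choices.
\begin{enumerate}
\item[(a)] If $l'>l$, then $J_{l'}$ avoids $[-l,l]+q_l\Z$ and is at distance greater than $n_{l-1}$ from $J_l$.
\item[(b)] The second coordinates of a horizontal and a vertical line of level $l$ differ by more than $n_{l-1}$.
\end{enumerate}
In particular, all the lines are disjoint. Let $\eta$ equal $1$ on vertical lines, $2$ on horizontal lines and $0$ elsewhere. Put $X=X_\eta$.

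\emph{Minimality.} Let $\eta_j$ be defined in the same way using only the levels up to $j$. It is $q_j\Z^d$-periodic. By~(a), $\eta$ agrees with $\eta_j$ on $[-j,j]^d+q_j\Z^d$. Every pattern of $\eta$ therefore recurs along a subgroup of finite index, so $X$ is minimal.

\emph{Complexity.} A translate of $B_j$ that meets a horizontal line of level $l>j$ meets no other line of level greater than $j$. For lines of other levels and for vertical lines, this follows from~(a) and~(b). For horizontal lines of level $l$, it follows from $q_l>k_j\ge n_j$.

A pattern on $B_j$ is thus obtained from one of at most $q_j^d$ patterns of $\eta_j$ by adding either a set of vertical lines or a single horizontal line. Hence
$$P_X(B_j)\le q_j^d\bigl(2^{n_j^{d-1}}+n_j^{d-2}k_j\bigr)\le2q_j^dn_j^{d-2}k_j=\frac2j\,|B_j|.$$

\emph{Entropy.} Every $\{0,1\}$-pattern on $W_l\times\{0\}$ occurs in $\eta$, and $|W_l|>m_l^{d-1}/2$. Therefore $h_X(\be_d)\ge\frac12\log2$.

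\emph{Absence of periods.} By minimality, a vector $\bw$ that fixes one element of $X$ fixes $\eta$. The symbol $2$ has density $q_l^{2-d}$ in the hyperplane $p_2=c$ if and only if $c\equiv t_l\pmod{q_l}$. So $q_l$ divides $w_2$. The positions of the horizontal lines in these hyperplanes then show that $q_l$ divides $w_3,\dots,w_d$. As $l$ is arbitrary, $\bw\in\Z\be_1$. But $\eta$ contains arbitrarily long words $10\cdots0$ in the direction $\be_1$, and so $\bw=0$.
\end{proof}

\section{Further directions}

A description like Theorem~\ref{main} cannot be expected in higher codimension. Any configuration on $\Z^{d-1}$, extended to be constant along $\be_d$, satisfies $P_\eta(B)\le|B|$ for boxes that are tall enough relative to their base. So all the behavior of $\Z^{d-1}$ configurations along subspaces of dimension at most $d-2$ occurs under our hypotheses.

The systems built for Theorem~\ref{converse} are not minimal, and they are not defined by local rules.

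\begin{question}
Which functions of the form~\eqref{shape} occur for minimal subshifts of low complexity? Which occur for the space of translational tilings by a single tile?
\end{question}

For a uniquely ergodic system, Theorem~\ref{main} shows that $h_X$ is the support function of a zonotope with rational edge directions. A general tiling space has many invariant measures, and the maximizing measure may vary with the hyperplane.

\begin{question}
Is $h_X$ piecewise linear whenever $X$ is the space of translational tilings of $\Z^d$ by a finite set?
\end{question}

\end{document}
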